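\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathscr L}
\newcommand{\Bc}{\mathscr B}
\newcommand{\pn}{\mathfrak p_n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ie}{I_{\rm even}}

\begin{document}

\title{Crystal bases for the quantum periplectic superalgebra $U_q(\pn)$}
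\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct crystal bases of the negative half of the quantum periplectic superalgebra $U_q(\pn)$ and of its (thick) Kac modules. They are unique up to a scalar, they are compatible with the canonical projections, and their crystals are described in terms of tableaux. We also show that every finite-dimensional weight module has a crystal base in a weaker sense, where the odd generator is not normalized, and we give a tensor product rule for these bases.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's crystal bases \cite{Kas91} replace the integrable representations of a quantum group $U_q(\mathfrak g)$, and its negative half, by colored graphs from which characters and tensor products can be read off. The construction relies on complete reducibility and on a polarization. Neither is available in general when $\mathfrak g$ is a Lie superalgebra.

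In the super case, crystal bases have therefore been found one family at a time. For $\gl(m|n)$ they exist for the irreducible polynomial representations \cite{BKK}, for the Kac modules \cite{K14}, and for the negative half, first when $n=1$ \cite{C} and then in general \cite{JKU}. They are also known for the polynomial representations of the queer superalgebra \cite{GJKKK}, and for a family of irreducible representations of the orthosymplectic superalgebras \cite{K15,K16}.

The remaining infinite family of classical Lie superalgebras is the periplectic one, $\pn$. Its quantization $\U=U_q(\pn)$ was constructed by Ahmed, Grantcharov and Guay \cite{AGG1}, who also obtained a presentation and a triangular decomposition \cite{AGG2}. To our knowledge, no crystal base has been constructed for this algebra or for its modules. In this paper we solve this problem for the negative half $\U^-$ and the Kac modules $K(\la)$, and in a weaker form for all finite-dimensional weight modules.

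There are two difficulties which do not occur for $\gl(m|n)$. First, the even generators of $\U$ do not satisfy the relations of $U=U_q(\gl_n)$, since their commutators involve the odd generators. We correct them to obtain a homomorphism $U\to\U$ (Proposition \ref{prop:even}). The negative half is then generated by $f_1,\dots,f_{n-1}\in U$ and one odd element $f_0$, and it factors as
\[
 \U^-\cong\K\ot U^-,
\]
where $\K$ is a $q$-analogue of the exterior algebra on $S^2\mathbb C^n$ (Proposition \ref{prop:K}).

Second, the operator $\tf_0=f_0$, which is used for the isotropic root in \cite{BKK,K14,JKU}, does not lead to a crystal base here, even for $K(0)\cong\K$ (Example \ref{ex:fail}). We use instead
\[
 \tf_0x=q^{(\wt x|\de_1)}f_0x\qquad(x\in\K),
\]
where $2\de_1$ is the weight of $f_0$. We compute this operator in a basis adapted to $U_q(\gl_{n-1})\subset U$. After a suitable scaling of the irreducible summands of $\K$, the order at $q=0$ of each matrix entry depends only on the $\gl_{n-1}$-type and on the position of the two added boxes, and it is zero for exactly one position. This gives a crystal base of $\K$ (Theorem \ref{thm:K}), which is the main step of the paper.

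To pass from $\K$ to $\U^-$, we regard $\K\ot U^-$ as a module over the algebra of $q$-bosons, as Jang, Kwon and Uruno do for $\gl(m|n)$ \cite{JKU}. We obtain connected crystals
\[
 \Bc(\infty)\cong\Bc(\K)\ot B(\infty),\qquad \Bc(K(\la))\cong\Bc(\K)\ot B(\la)
\]
for $\U^-$ and $K(\la)$ (Theorem \ref{thm:main}), where $B(\infty)$ and $B(\la)$ are the usual $\gl_n$-crystals. These crystal bases are unique, and the projection $\U^-\to K(\la)$ respects them (Corollaries \ref{cor:unique} and \ref{cor:proj}).

For an arbitrary finite-dimensional weight module, and in particular for an irreducible one, we have no preferred normalization of $f_0$. We therefore introduce weak crystal bases, for which $f_0$ is only required to be monomial in some lift of the basis. We prove that they always exist, that a highest weight module has a connected one, and that they satisfy a tensor product rule (Theorems \ref{thm:weak} and \ref{thm:tensor}). We prove no uniqueness for them.

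Section \ref{sec:alg} recalls $U_q(\pn)$ and constructs the homomorphism from $U$. Section \ref{sec:half} describes $\U^-$ and $K(\la)$. The crystal base of $\K$ is constructed in Section \ref{sec:K}, and those of $\U^-$ and $K(\la)$ in Section \ref{sec:main}. Section \ref{sec:weak} treats general modules. Appendix \ref{sec:CG} contains the estimate for Clebsch--Gordan coefficients used in Section \ref{sec:K}.

\section{Quantum periplectic superalgebra}\label{sec:alg}

\subsection{Notations}
We fix $n\ge2$ and use the following notations:
\begin{itemize}
\item $\Bbbk=\mathbb Q(q)$, $[2]=q+q^{-1}$, and $A_0\subset\Bbbk$ the subring of functions regular at $q=0$,
\item $c\sim c'$: $c=uc'$ for some $u\in\pm1+qA_0$,
\item $P$: the lattice with orthonormal basis $\epsilon_1,\dots,\epsilon_n$ for a form $(\,\cdot\,|\,\cdot\,)$,
\item $\de_a=-\epsilon_{n+1-a}$, and $|\mu|=\sum_a\mu_a$ for $\mu=\sum_a\mu_a\de_a$,
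\item $P^+=\{\,\mu\in P\,|\,\mu_1\ge\dots\ge\mu_n\,\}$,
\item $\Ie=\{1,\dots,n-1\}$ and $I=\{0\}\cup\Ie$,
\item $\alpha_0=-2\de_1$ and $\alpha_i=\de_i-\de_{i+1}$ $(i\in\Ie)$,
\item $[\,\cdot\,,\,\cdot\,]$: the supercommutator.
\end{itemize}

Let $U=U_q(\gl_n)$ be generated by $e_i,f_i,k_\mu$ $(i\in\Ie,\ \mu\in P)$, with $k_i=k_{\alpha_i}$ and
\[
 \Delta_U(e_i)=1\ot e_i+e_i\ot k_i^{-1},\qquad \Delta_U(f_i)=f_i\ot1+k_i\ot f_i .
\]
Let $V(\la)$ be its irreducible module with highest weight $\la\in P^+$. We write $(L(\la),B(\la))$ and $(L(\infty),B(\infty))$ for the lower crystal bases of $V(\la)$ and $U^-$ \cite{Kas91}. The tensor product rule reads
\begin{equation}\label{eq:rule}
 \tf_i(b_1\ot b_2)=\begin{cases}\tf_ib_1\ot b_2&\text{if }\varphi_i(b_1)>\varepsilon_i(b_2),\\ b_1\ot\tf_ib_2&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The superalgebra $U_q(\pn)$}
Let $\U=U_q(\pn)$ be the Hopf superalgebra of \cite{AGG1}, which is defined over $\Bbbk$. It is generated by the elements
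\[
 t_l^{\pm1},\quad \se_j,\quad \sff_j\quad\text{(even)},\qquad \psi_j,\quad\chi_j,\quad\phi_l\quad\text{(odd)},
\]
for $1\le j<n$ and $1\le l\le n$. In the notation of \cite{AGG2}, these are $q^{\pm k_l}$, $e_j$, $f_j$, $e_{\bar j}$, $f_{\bar j}$ and $\frac12F_{\bar l}\,q^{-k_l}$. The algebra is $P$-graded, with $t_lxt_l^{-1}=q^{(\epsilon_l|\wt x)}x$ and
\[
 \wt\se_j=-\wt\sff_j=\epsilon_j-\epsilon_{j+1},\qquad \wt\psi_j=-\wt\chi_j=\epsilon_j+\epsilon_{j+1},\qquad \wt\phi_l=-2\epsilon_l .
\]
We need the following relations from \cite[Section 2]{AGG2}, rewritten in terms of $\phi_l$:
\begin{gather}
 [\phi_l,\phi_{l'}]=[\psi_j,\psi_{j'}]=0,\qquad [\phi_l,\psi_j]=0\quad(l\ne j,j+1),\label{eq:r1}\\
 \sff_j=q[\phi_j,\psi_j],\qquad \se_j=q[\phi_{j+1},\psi_j],\qquad \chi_j=q[\phi_{j+1},\sff_j],\label{eq:r2}\\
 \chi_j\psi_j+q^2\psi_j\chi_j=-q\,\frac{t_j^2-t_{j+1}^2}{q-q^{-1}},\label{eq:r3}\\
 [\sff_{j+1},\se_j]=(q-q^{-1})\,\phi_{j+1}[\sff_{j+1},\psi_j].\label{eq:r4}
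\end{gather}
The Serre relations given there say that each of the families $\{\sff_jt_{j+1}^{-1}\}$ and $\{t_{j+1}^{-1}\se_j\}$ satisfies the quantum Serre relations of type $A_{n-1}$. The elements $t_l$ are group-like, and
\begin{equation}\label{eq:cop}
 \Delta(\phi_l)=\phi_l\ot1+1\ot\phi_l,\qquad \Delta(\psi_j)=t_j\ot\psi_j+\psi_j\ot t_{j+1}.
\end{equation}

Let $\U^0$ be generated by the $t_l^{\pm1}$. Let $\U^{\le0}$ be generated by $\U^0$ and the $\sff_j,\chi_j,\phi_l$, and let $\U^{\ge0}$ be generated by $\U^0$ and the $\se_j,\psi_j$. Define $p(\beta)$ by
\[
 \sum_\beta p(\beta)e^\beta=\prod_{a\le b}(1+e^{\de_a+\de_b})\prod_{a<b}(1-e^{\de_b-\de_a})^{-1}.
\]
We use the PBW theorem \cite{AGG1} and the triangular decomposition \cite{AGG2} in the following form.
\begin{itemize}
\item[(P1)] $\U^0\cong\Bbbk[P]$, and the weight space $\U^{\le0}_\beta$ contains $p(\beta)$ elements which are linearly independent over $\U^0$, namely the ordered monomials in the negative root vectors.
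\item[(P2)] The multiplication $\U^{\le0}\ot_{\U^0}\U^{\ge0}\to\U$ is bijective.
\end{itemize}

\subsection{The action of $U_q(\gl_n)$}
Put
\begin{equation}\label{eq:E}
 E_j=\phi_{j+1}\psi_j+q^2\psi_j\phi_{j+1}=q\,\se_j+(1-q^2)\phi_{j+1}\psi_j,
\end{equation}
and define elements of $\U$ by
\begin{equation}\label{eq:gen}
 k_{\epsilon_l}=t_l,\qquad e_{n-j}=-t_j^{-1}E_j,\qquad f_{n-j}=\sff_jt_{j+1}^{-1},\qquad f_0=\phi_nt_n^2 .
\end{equation}
Note that $\wt f_i=-\alpha_i$ for all $i\in I$.

\begin{prop}\label{prop:even}
The following hold.
\begin{enumerate}
\item The formulas \eqref{eq:gen} define an algebra homomorphism $U\to\U$.
\item We have $f_0^2=0$, $[e_i,f_0]=0$ for $i\ge1$, and $[f_i,f_0]=0$ for $i\ge2$.
\item We have $\Delta(f_0)=f_0\ot t_n^2+t_n^2\ot f_0$. For $x=e_i,f_i$ $(i\in\Ie)$, the difference $\Delta(x)-\Delta_U(x)$ is of the form $y\ot z$ with $|\wt y|=2$.
\end{enumerate}
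\end{prop}

\begin{proof}
(1) Since $\phi_j^2=\psi_j^2=0$, the element $\sff_j$ commutes with $\phi_j$ and $\psi_j$. By \eqref{eq:r2} and \eqref{eq:r3},
\[
 [E_j,\sff_j]=q^{-1}(\chi_j\psi_j+q^2\psi_j\chi_j)=-\frac{t_j^2-t_{j+1}^2}{q-q^{-1}}.
\]
The second expression in \eqref{eq:E} and \eqref{eq:r4} give $[E_j,\sff_{j+1}]=0$. If $l\ne j,j+1$, then $\phi_l$ and $\psi_l$ anticommute with $\phi_{j+1}$ and $\psi_j$, so that $[E_j,\sff_l]=0$. Moreover,
\[
 [e_{n-j},f_{n-l}]=-t_j^{-1}[E_j,\sff_l]\,t_{l+1}^{-1},
\]
because $(\epsilon_j|\epsilon_l-\epsilon_{l+1})+(\epsilon_{l+1}|\epsilon_j-\epsilon_{j+1})=0$. This proves the commutation relations between $e_i$ and $f_{i'}$.

The $f_i$ satisfy the Serre relations. By \eqref{eq:cop}, the antipode sends $\phi_l$ to $-\phi_l$ and $\psi_j$ to $-t_j^{-1}\psi_jt_{j+1}^{-1}$. Hence it sends $t_{j+1}^{-1}\se_j$ to $qe_{n-j}$, and the $e_i$ satisfy the Serre relations as well.

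(2) We have $\phi_nE_{n-1}=q^2E_{n-1}\phi_n$ and $t_n^2E_{n-1}=q^{-2}E_{n-1}t_n^2$, so $[e_1,f_0]=0$. The other relations follow from \eqref{eq:r1}.

(3) This follows from \eqref{eq:cop}, which gives
\begin{align*}
 \Delta(\sff_j)&=\sff_j\ot t_{j+1}+t_j\ot\sff_j+(q-q^{-1})\phi_jt_j\ot\psi_j,\\
 \Delta(E_j)&=E_j\ot t_{j+1}+t_j\ot E_j+(1-q^2)\phi_{j+1}t_j\ot\psi_j.\qedhere
\end{align*}
\end{proof}

Thus $\U$ is a $U$-module algebra under the adjoint action
\[
 k_\mu\cdot x=k_\mu xk_{-\mu},\qquad e_i\cdot x=(e_ix-xe_i)k_i,\qquad f_i\cdot x=f_ix-(k_i\cdot x)f_i .
\]
Put $x_r=f_1^r\cdot f_0$ for $r\ge0$.

\begin{lem}\label{lem:rank2}
We have $x_3=0$ and $x_0x_2+x_2x_0=0$. Moreover, $\U^{\le0}$ is generated by $\U^0$ and the $f_i$ $(i\in I)$.
\end{lem}

\begin{proof}
Apply $[\phi_j,\,\cdot\,]$ to \eqref{eq:r3}. Since $[\phi_j,\chi_j]=0$, we get
\begin{equation}\label{eq:phi}
 q^{-1}\chi_j\sff_j-q\,\sff_j\chi_j=(1+q^{-2})\phi_jt_j^2 .
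\end{equation}
Together with \eqref{eq:r2}, this proves the last assertion by descending induction on $j$.

Let $y=f_0f_1^2-(1+q^2)f_1f_0f_1+q^2f_1^2f_0$. Each of the three monomials is $q^3$ times the corresponding monomial in $\phi_n$ and $\sff_{n-1}$. So \eqref{eq:phi} says that $y$ is a scalar multiple of $\phi_{n-1}t_{n-1}^2$. Hence
\[
 f_1y=q^2yf_1,\qquad f_0y+yf_0=0 .
\]
Let $\ell$ and $r$ denote left and right multiplication by $f_1$. Then
\[
 y=q^2(\ell-r)(\ell-q^{-2}r)f_0,\qquad x_2=(\ell-r)(\ell-q^2r)f_0,\qquad x_3=(\ell-q^{-2}r)x_2 .
\]
Thus $x_3=q^{-2}(\ell-q^2r)y=0$. Finally, since $f_0^2=0$, both $x_0x_2+x_2x_0$ and $f_0y+yf_0$ are equal to $(1+q^2)(f_0f_1^2f_0-f_0f_1f_0f_1-f_1f_0f_1f_0)$.
\end{proof}

\section{The negative half and Kac modules}\label{sec:half}

\subsection{The algebra $\K$}
Let $\U^-$ be the subalgebra generated by $f_i$ $(i\in I)$, which we call the negative half of $\U$. By Proposition \ref{prop:even} and Lemma \ref{lem:rank2}, the $U$-module $N=U\cdot f_0$ is isomorphic to $V(2\de_1)$. Let $\K\subset\U^-$ be the subalgebra generated by $N$. It is stable under the adjoint action.

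\begin{prop}\label{prop:K}
The multiplication maps $\K\ot U^-\to\U^-$ and $\U^-\ot\U^0\to\U^{\le0}$ are bijective, and
\[
 \ch\K=\prod_{a\le b}(1+e^{\de_a+\de_b}).
\]
\end{prop}

\begin{proof}
We have $N\ot N\cong V(4\de_1)\oplus V(3\de_1+\de_2)\oplus V(2\de_1+2\de_2)$. The kernel of the multiplication $N\ot N\to\K$ is a submodule. It contains $x_0\ot x_0$, and hence the first summand. It also contains $z=x_0\ot x_2+x_2\ot x_0$. The part of weight $2\de_1+2\de_2$ of the first two summands is spanned by
\[
 f_1(x_0\ot x_1)=x_1\ot x_1+q^2x_0\ot x_2,\qquad f_1(x_1\ot x_0)=x_2\ot x_0+x_1\ot x_1,
\]
and it does not contain $z$. So the kernel contains the third summand.

At $q=1$, the sum of the first and third summands specializes to the symmetric square of $S^2\mathbb C^n$. Hence $\ch\K$ is bounded coefficientwise by the character of $\Lambda(S^2\mathbb C^n)$. The formula $f_ix=f_i\cdot x+(k_i\cdot x)f_i$ shows that $\U^-=\K U^-$. Therefore
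\[
 \dim\U^-_\beta\le\dim(\K\ot U^-)_\beta\le p(\beta).
\]
On the other hand, $\U^{\le0}_\beta=\U^-_\beta\U^0$ has rank at least $p(\beta)$ over the domain $\U^0$, by (P1). So all these inequalities are equalities, and a basis of $\U^-_\beta$ is a $\U^0$-basis of $\U^{\le0}_\beta$.
\end{proof}

The algebra $\K$ is thus the braided exterior algebra of $N$ in the sense of \cite{BZ}.

For $S\subset\{1,\dots,n\}$, let $z_1>\dots>z_n$ be the elements of
\[
 z(S)=S\cup\{\,-c\,|\,1\le c\le n,\ c\notin S\,\},
\]
and define $\mu(S)\in P^+$ by $\mu(S)_l=z_l+l$. If $S=\{c_1>\dots>c_r\}$, then $\mu(S)$ is the partition $(c_1,\dots,c_r\,|\,c_1-1,\dots,c_r-1)$ in Frobenius notation. By Littlewood's identity \cite[I.5, Examples 9 and 10]{Mac}, we have a multiplicity-free decomposition
\begin{equation}\label{eq:Kdec}
 \K=\bigoplus_{S\subset\{1,\dots,n\}}V(\mu(S)).
\end{equation}

\subsection{Kac modules $K(\la)$}
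A weight module is a $\mathbb Z_2$-graded $\U$-module $M=\bigoplus_{\mu\in P}M_\mu$, where $k_\nu$ acts on $M_\mu$ by $q^{(\mu|\nu)}$. A vector is homogeneous if it has a definite weight and parity. A highest weight module is a weight module generated by a homogeneous vector killed by all $\se_j$ and $\psi_j$.

Let $\la\in P^+$. By (P2) and Proposition \ref{prop:K}, the Verma module with highest weight vector $1_\la$ is free of rank one over $\U^-$. On its weight spaces of weight $\mu$ with $|\mu|=|\la|$, each $\psi_j$ acts by zero, and so $E_j=q\se_j$ by \eqref{eq:E}. It follows that $e_i1_\la=0$, and that the vectors $f_i^{(\la|\alpha_i)+1}1_\la$ $(i\in\Ie)$ are killed by all $\se_j$ and $\psi_j$.

We define the Kac module $K(\la)$ as the quotient by the submodule which these vectors generate. Then
\begin{equation}\label{eq:Kac}
 K(\la)\cong\U^-\Big/\sum_{i\in\Ie}\U^-f_i^{(\la|\alpha_i)+1}\cong\K\ot V(\la).
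\end{equation}
Here $U$ acts on the last term through $\Delta_U$, and $f_0$ acts by left multiplication on the first factor. The module $K(\la)$ is a $q$-analogue of the thick Kac module of \cite{BDE}. Every finite-dimensional highest weight module with highest weight $\la$ is a quotient of it, up to parity.

\section{Crystal base of $\K$}\label{sec:K}

\subsection{Branching to $\gl_{n-1}$}
Let $U'\cong U_q(\gl_{n-1})$ be generated by $e_i,f_i,k_{\de_a}$ with $i,a\ge2$. We write its highest weights as $\nu=(\nu_1,\dots,\nu_{n-1})$, and we write $\nu\prec\mu$ if
\[
 \mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{n-1}\ge\mu_n .
\]
As a $U'$-module, $V(\mu)$ is the direct sum of irreducible modules $V(\mu,\nu)$ with highest weights $\nu\prec\mu$. The crystal base decomposes accordingly. We choose a $U'$-highest weight vector $w_{\mu,\nu}\in V(\mu,\nu)\cap L(\mu)$ which is congruent to an element of $B(\mu)$. When the highest weight vector of $V(\mu)$ is rescaled, we rescale $L(\mu)$ and $w_{\mu,\nu}$ with it.

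For $0\le a<n$, we define an involution $s_a$ on the subsets of $\{1,\dots,n\}$. The map $s_0$ adds or removes $1$, and $s_a$ exchanges $a$ and $a+1$ if $a\ge1$. We write $S\lessdot S'$ if $S'=s_aS$ for some $a$ and $|\mu(S')|>|\mu(S)|$. If subsets are read as strict partitions, this is the addition of one box. It is equivalent to $\mu(S)\subset\mu(S')$ and $|\mu(S')|=|\mu(S)|+2$.

Given $\nu$, put $y_l=\nu_l-l-\frac12$. Then $\nu\prec\mu(S)$ means that
\begin{equation}\label{eq:inter}
 z_1>y_1>z_2>\dots>y_{n-1}>z_n .
\end{equation}
We call $a\in\{0,\dots,n-1\}$ \emph{vacant} for $\nu$ if $|y_l|\ne a+\frac12$ for all $l$. There are only $n-1$ numbers $y_l$, so a vacant $a$ exists. Let $a(\nu)$ be the largest one, and put
\[
 h_a(\nu)=\sum_{c=a+1}^{n-1}\Big(c+\frac12\Big)-\sum_{l:\,|y_l|>a+1}|y_l| .
\]

\begin{lem}\label{lem:slots}
Let $\mu=\mu(S)$ and $\nu\prec\mu$.
\begin{enumerate}
\item The number $a$ is vacant if and only if $s_aS\ne S$ and $\nu\prec\mu(s_aS)$.
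\item Suppose that $a$ is vacant, $S\lessdot s_aS$, and $\mu(s_aS)=\mu+\de_i+\de_j$ with $i\le j$. Then
\begin{equation}\label{eq:h}
 \sum_{l<i}(\mu_l-\nu_l)+\sum_{l>j}(\nu_{l-1}-\mu_l)=h_a(\nu).
\end{equation}
This number is non-negative, and it is zero if and only if $a=a(\nu)$.
\item If $\nu=(\mu_1,\dots,\mu_{n-1})$, then every $a$ with $S\lessdot s_aS$ is vacant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $s_aS=S$, then $a\ge1$, and $z(S)$ contains both $a,a+1$ or both $-a,-a-1$. By \eqref{eq:inter}, $a$ is not vacant. Suppose that $s_aS\ne S$. For $a\ge1$, the set $z(s_aS)$ is obtained from $z(S)$ by moving one entry across $a+\frac12$ and another across $-a-\frac12$. For $a=0$, a single entry moves across both $\pm\frac12$. In either case, \eqref{eq:inter} is preserved exactly when $a$ is vacant.

(2) We have $z_i=a$ and $z_j=-a-1$ if $a\ge1$, while $i=j$ and $z_i=-1$ if $a=0$. So the $|z_l|$ with $l<i$ or $l>j$ are the numbers $a+2,\dots,n$. The $y_l$ with $|y_l|>a+1$ are those with $l<i$ or $l\ge j$, and there are $n-1-a$ of them. Now \eqref{eq:h} follows from
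\[
 \mu_l-\nu_l=|z_l|-|y_l|-\tfrac12\quad(l<i),\qquad \nu_{l-1}-\mu_l=|z_l|-|y_{l-1}|-\tfrac12\quad(l>j).
\]
All these terms are non-negative. If they all vanish, then no $c>a$ is vacant. Conversely, if no $c>a$ is vacant, then each of the $n-1-a$ values $c+\frac12$ with $a<c<n$ is taken by exactly one $|y_l|$, so that $h_a(\nu)=0$.

(3) Here $y_l=z_l-\frac12$, and $S\lessdot s_aS$ implies that neither $a+1$ nor $-a$ belongs to $z(S)$.
\end{proof}

\subsection{The odd operator}
For a weight vector $x\in\K$, we define
\begin{equation}\label{eq:f0}
 \tf_0x=q^{(\wt x|\de_1)}f_0x .
\end{equation}
On $K(0)\cong\K$, this is the action of the generator $\frac12F_{\bar n}$ of \cite{AGG2}. By Proposition \ref{prop:even}(2), $\tf_0$ is $U'$-linear and $\tf_0^2=0$.

Fix highest weight vectors in the summands of \eqref{eq:Kdec}, and write $w_{S,\nu}=w_{\mu(S),\nu}$.

\begin{lem}\label{lem:matrix}
There are scalars $r(S,S')\in\Bbbk$ $(S\lessdot S')$, independent of $\nu$, such that
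\[
 \tf_0w_{S,\nu}=\sum_a c_a\,w_{s_aS,\nu},\qquad c_a\sim r(S,s_aS)\,q^{h_a(\nu)},
\]
where the sum is over the vacant $a$ with $S\lessdot s_aS$. For each $S'\ne\emptyset$, there is an $S$ with $r(S,S')\ne0$.
\end{lem}

\begin{proof}
Let $\mu=\mu(S)$, and consider the component $m:N\ot V(\mu)\to V(\mu')$ of the multiplication, where $\mu'=\mu(S')$. By the Pieri rule, $m=0$ unless $S\lessdot S'$, and the space of $U$-linear maps in question has dimension at most one.

Let $S'=s_aS\gtrdot S$ and $\mu'=\mu+\de_i+\de_j$ with $i\le j$. Let $V=V(\de_1)$, with highest weight vector $v_1$. Embed $N$ into $V\ot V$ by $f_0\mapsto v_1\ot v_1$, and consider a composition of non-zero $U$-linear maps
\[
 \pi:\ N\ot V(\mu)\hookrightarrow V\ot V\ot V(\mu)\to V\ot V(\mu+\de_j)\to V(\mu').
\]
Put $g_l=\nu_{l-1}-\mu_l$. If $a$ is vacant, then Lemma \ref{lem:CG}, applied twice, gives
\[
 \pi(f_0\ot w_{\mu,\nu})=c\,w_{\mu',\nu},\qquad c\sim r\,q^{\sum_{l>i}g_l+\sum_{l>j}g_l},
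\]
where $r\ne0$ does not depend on $\nu$. If $a$ is not vacant, then the left-hand side is zero by Lemma \ref{lem:slots}(1). By Lemma \ref{lem:slots}(3) we have $\pi\ne0$, so $m$ is a multiple of $\pi$.

The factor in \eqref{eq:f0} has exponent $(\wt w_{\mu,\nu}|\de_1)=\mu_1-\sum_{l\ge2}g_l$. So the total exponent is
\[
 \mu_1-\sum_{l=2}^ig_l+\sum_{l>j}g_l=\mu_i+\sum_{l<i}(\mu_l-\nu_l)+\sum_{l>j}g_l=\mu_i+h_a(\nu).
\]
We absorb $q^{\mu_i}$ into $r(S,S')$. The last assertion holds because $N$ generates $\K$.
\end{proof}

\begin{lem}\label{lem:gauge}
The highest weight vectors in \eqref{eq:Kdec} can be chosen so that the one for $S=\emptyset$ is $1$, and $r(S,S')\sim1$ for all $S\lessdot S'$.
\end{lem}

\begin{proof}
We use induction on $|\mu(S')|$. Let $S_1\ne S_2$ satisfy $S_1,S_2\lessdot S'$. Removing both corresponding boxes from the strict partition $S'$, we obtain $S$ with
\[
 S_1=s_aS,\qquad S_2=s_bS,\qquad S'=s_bS_1=s_aS_2 .
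\]
There is no other subset between $S$ and $S'$. By Lemma \ref{lem:slots}(3), we can choose $\nu\prec\mu(S)$ for which both $a$ and $b$ are vacant. Taking the coefficient of $w_{S',\nu}$ in $\tf_0^2w_{S,\nu}=0$, we get
\[
 r(S,S_1)\,r(S_1,S')\,q^{h_a(\nu)+h_b(\nu)}\sim r(S,S_2)\,r(S_2,S')\,q^{h_b(\nu)+h_a(\nu)} .
\]
By the induction hypothesis, $r(S_1,S')\sim r(S_2,S')$. So the scalars $r(\,\cdot\,,S')$ are all equivalent, and they are non-zero by Lemma \ref{lem:matrix}. It remains to rescale the highest weight vector of $V(\mu(S'))$.
\end{proof}

\subsection{Crystal $\Bc(\K)$}
With the choice in Lemma \ref{lem:gauge}, put
\[
 \Lc(\K)=\bigoplus_SL(\mu(S)),\qquad \Bc(\K)=\pm\bigsqcup_SB(\mu(S)).
\]
For $\nu\prec\mu(S)$, let $S^\nu=s_{a(\nu)}S$. We call the pair $(S,\nu)$ \emph{lower} if $S\lessdot S^\nu$, and \emph{upper} otherwise. By Lemma \ref{lem:slots}(1), the map $(S,\nu)\mapsto(S^\nu,\nu)$ is a bijection from the lower pairs to the upper pairs. Let $\K^\circ$ be the sum of $V(\mu(S),\nu)$ over the lower pairs. This subspace does not depend on any choice.

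\begin{thm}\label{thm:K}
The operator $\tf_0$ preserves $\Lc(\K)$, and
\begin{equation}\label{eq:arrow}
 \tf_0w_{S,\nu}\equiv\begin{cases}\pm w_{S^\nu,\nu}&\text{if $(S,\nu)$ is lower},\\0&\text{if $(S,\nu)$ is upper},\end{cases}\pmod{q\Lc(\K)}.
\end{equation}
Moreover, $\tf_0$ is injective on $\K^\circ$, and $\Lc(\K)=\Lc^\circ\oplus\tf_0\Lc^\circ$ with $\Lc^\circ=\Lc(\K)\cap\K^\circ$.
\end{thm}

\begin{proof}
Lemmas \ref{lem:slots}(2), \ref{lem:matrix} and \ref{lem:gauge} show that $\tf_0w_{S,\nu}\in\Lc(\K)$ and give \eqref{eq:arrow}. The lattice is spanned by the vectors obtained from the $w_{S,\nu}$ by applying $\tf_i$ with $i\ge2$, and these operators commute with $\tf_0$. So $\tf_0$ preserves $\Lc(\K)$, and modulo $q$ it maps the basis elements of $\Lc^\circ$ bijectively, up to sign, onto the remaining basis elements. The last assertion follows from Nakayama's lemma and a comparison of ranks.
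\end{proof}

We can now define $\te_0$ on $\K=\K^\circ\oplus\tf_0\K^\circ$ by
\begin{equation}\label{eq:e0}
 \te_0(x+\tf_0x')=x'\qquad(x,x'\in\K^\circ).
\end{equation}
By Theorem \ref{thm:K}, both $\te_0$ and $\tf_0$ preserve $\Lc(\K)$ and $\Bc(\K)\cup\{0\}$, and $\tf_0b=b'$ is equivalent to $\te_0b'=b$ for $b,b'\in\Bc(\K)$.

Identify $B(\mu(S))$ with the set of semistandard tableaux of shape $\mu(S)$ with entries in $\{1,\dots,n\}$. Then \eqref{eq:arrow} takes the following form. Given a tableau $T$, rectify its skew subtableau of entries greater than $1$, and let $\nu$ be the shape of the result. There is a unique tableau $T'$ of shape $\mu(S^\nu)$ with the same rectification. Up to sign, $T'=\tf_0T$ if $(S,\nu)$ is lower, and $T'=\te_0T$ if it is upper.

\begin{cor}\label{cor:source}
If $S\ne\emptyset$ and $b$ is the highest weight element of $B(\mu(S))$, then $\te_0b\ne0$.
\end{cor}

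\begin{proof}
Let $\mu=\mu(S)$. The element $b$ is the class of $w_{S,\nu}$ for $\nu=(\mu_2,\dots,\mu_n)$. If $(S,\nu)$ were lower, then $\nu\prec\mu(S^\nu)$ would force $\mu(S^\nu)=\mu+2\de_1$. This would give $a(\nu)=0$ and $z_1=-1$, that is, $S=\emptyset$.
\end{proof}

\section{Crystal bases of $\U^-$ and $K(\la)$}\label{sec:main}

\subsection{Crystal operators}
Let $i\in\Ie$. By Propositions \ref{prop:even} and \ref{prop:K}, there are unique linear maps $e_i',e_i''$ on $\U^-$ such that
\begin{equation}\label{eq:der}
 [e_i,u]=\frac{k_ie_i''(u)-k_i^{-1}e_i'(u)}{q-q^{-1}}\qquad(u\in\U^-).
\end{equation}
They satisfy $e_i'(f_j)=e_i''(f_j)=\de_{ij}$ for $j\in I$, and
\[
 e_i'(uv)=e_i'(u)v+(k_i\cdot u)e_i'(v),\qquad e_i''(uv)=e_i''(u)v+(k_i^{-1}\cdot u)e_i''(v).
\]
The following lemma is the periplectic counterpart of a step in the proof of \cite[Theorem 6.1]{JKU}.

\begin{lem}\label{lem:boson}
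Under $\U^-\cong\K\ot U^-$, left multiplication by $f_i$ and the map $e_i'$ act as
\[
 f_i\ot1+k_i\ot f_i\qquad\text{and}\qquad(q^{-1}-q)k_ie_i\ot1+k_i\ot e_i',
\]
respectively.
\end{lem}

\begin{proof}
The first formula is the definition of the adjoint action. If $u$ is a weight vector with $e_i''(u)=0$, then for $j\in\Ie$,
\[
 e_i''(f_j\cdot u)=\de_{ij}\big(1-q^{(\alpha_j-\alpha_i|\wt u)}\big)u=0 .
\]
Since $e_i''(f_0)=0$, the map $e_i''$ vanishes on $N$, and hence on $\K$. So \eqref{eq:der} gives $e_i'(x)=(q^{-1}-q)k_ie_i\cdot x$ for $x\in\K$, which implies the second formula.
\end{proof}

Thus $\U^-$ is the tensor product of a finite-dimensional $U$-module and the module $U^-$ over the algebra of $q$-bosons. In particular, each $u\in\U^-$ can be written uniquely as $\sum_rf_i^{(r)}u_r$ with $e_i'(u_r)=0$, and we put
\[
 \te_iu=\sum_{r\ge1}f_i^{(r-1)}u_r,\qquad\tf_iu=\sum_{r\ge0}f_i^{(r+1)}u_r .
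\]
On $K(\la)$, we let $\te_i,\tf_i$ $(i\in\Ie)$ be the usual lower crystal operators. On both $\U^-\cong\K\ot U^-$ and $K(\la)\cong\K\ot V(\la)$, we let $\te_0$ and $\tf_0$ act on the first factor by \eqref{eq:e0} and \eqref{eq:f0}.

\begin{df}[cf.~\cite{BKK}]\label{df:crystal}
A \emph{crystal base} of $M=\U^-$ or $K(\la)$ is a pair $(L,B)$ such that
\begin{enumerate}
\item $L$ is an $A_0$-lattice of $M$ which is the direct sum of its weight spaces,
\item $B=\mathbf B\cup-\mathbf B$ for a $\mathbb Q$-basis $\mathbf B$ of $L/qL$ consisting of weight vectors,
\item $\te_i$ and $\tf_i$ preserve $L$ and $B\cup\{0\}$ for $i\in I$,
\item $\tf_ib=b'$ if and only if $\te_ib'=b$, for $b,b'\in B$ and $i\in I$.
\end{enumerate}
Its crystal is the $I$-colored graph on $B/\{\pm1\}$.
\end{df}

\subsection{Existence and uniqueness}
Put
\begin{align*}
 \Lc(\infty)&=\sum_{r\ge0,\ i_1,\dots,i_r\in I}A_0\,\tf_{i_1}\cdots\tf_{i_r}1,\\
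 \Bc(\infty)&=\{\,\pm\tf_{i_1}\cdots\tf_{i_r}1\bmod q\Lc(\infty)\,|\,r\ge0,\ i_1,\dots,i_r\in I\,\}\setminus\{0\}.
\end{align*}
Define $\Lc(K(\la))$ and $\Bc(K(\la))$ in the same way, starting from $1_\la$. We now state our main theorem.

\begin{thm}\label{thm:main}
The pairs $(\Lc(\infty),\Bc(\infty))$ and $(\Lc(K(\la)),\Bc(K(\la)))$ are crystal bases of $\U^-$ and $K(\la)$, respectively. We have
\begin{align*}
 \Lc(\infty)&=\Lc(\K)\ot L(\infty),&\Bc(\infty)&=\Bc(\K)\ot B(\infty),\\
 \Lc(K(\la))&=\Lc(\K)\ot L(\la),&\Bc(K(\la))&=\Bc(\K)\ot B(\la).
\end{align*}
On these sets, $\tf_i$ $(i\in\Ie)$ acts by \eqref{eq:rule}, and $\tf_0$ acts on the first factor by \eqref{eq:arrow}.
\end{thm}

\begin{proof}
Let $(L,B)$ be either of the two pairs on the right-hand side. It clearly satisfies Definition \ref{df:crystal}(1) and (2). Conditions (3) and (4) for $i=0$ follow from Theorem \ref{thm:K}.

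Let $i\in\Ie$. For $K(\la)$, these conditions and \eqref{eq:rule} follow from \eqref{eq:Kac} and the tensor product theorem \cite[Theorem 1]{Kas91}. For $\U^-$, we use its version for $q$-bosons (\cite[Remark 3.5.1]{Kas91}, \cite[Theorem A.3]{JKU}). It states that if $V_1$ is a finite-dimensional $U$-module with crystal base $(L_1,B_1)$, and $V_1\ot U^-$ carries the operators of Lemma \ref{lem:boson}, then $(L_1\ot L(\infty),B_1\ot B(\infty))$ is a crystal base and \eqref{eq:rule} holds. Hence $(L,B)$ is a crystal base in both cases.

Suppose that $b=b_1\ot b_2\in B$ is killed by all $\te_i$ $(i\in I)$. By \eqref{eq:rule}, $b_1$ is, up to sign, the highest weight element of some $B(\mu(S))$. By Corollary \ref{cor:source}, $S=\emptyset$. Then $b_2$ is the highest weight element of $B(\infty)$ or $B(\la)$. So, by induction on the weight, every element of $B$ is obtained up to sign by applying the $\tf_i$ to $1$ or $1_\la$. By Nakayama's lemma, applied to each weight space, the same monomials span $L$.
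\end{proof}

\begin{cor}\label{cor:unique}
The crystals of $\U^-$ and $K(\la)$ are connected. Their crystal bases are unique up to a scalar.
\end{cor}

\begin{proof}
Connectedness is clear from the definition. Let $(\Lc,\Bc)$ be the crystal base in Theorem \ref{thm:main}, and let $(L,B)$ be another one. After scaling, we may assume that $1$ (or $1_\la$) lies in $L$ and has its class in $B$. Then $\Lc\subset L$, and the induced map $\Lc/q\Lc\to L/qL$ commutes with all $\te_i$ and $\tf_i$.

If this map had a kernel, then a non-zero element of maximal weight in the kernel would be killed by all $\te_i$. By the proof of Theorem \ref{thm:main}, it would be a multiple of $1$ (or $1_\la$), which is impossible. So the map is injective, and it is bijective by dimension. Hence $L=\Lc$ and $B=\Bc$.
\end{proof}

\begin{cor}\label{cor:proj}
Let $\pi_\la:\U^-\to K(\la)$ be the map $u\mapsto u1_\la$. Then
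\begin{enumerate}
\item $\pi_\la(\Lc(\infty))=\Lc(K(\la))$,
\item the induced map $\bar\pi_\la$ restricts to a bijection
\[
 \{\,b\in\Bc(\infty)\,|\,\bar\pi_\la(b)\ne0\,\}\longrightarrow\Bc(K(\la)),
\]
\item $\bar\pi_\la(\tf_ib)=\tf_i\bar\pi_\la(b)$ for all $b\in\Bc(\infty)$ and $i\in I$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\pi_\la=1\ot\pi$, where $\pi:U^-\to V(\la)$ is the canonical projection. The corresponding statements hold for $\pi$, and $\varepsilon_i(\bar\pi(b))=\varepsilon_i(b)$ whenever $\bar\pi(b)\ne0$ \cite[Theorem 5]{Kas91}. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $n=3$ and $S=\{2\}$, so that $z(S)=\{2,-1,-3\}$ and $\mu(S)=(3,1,0)$. We write a tableau by listing its rows.

For $T=112/3$ we have $\nu=(1,1)$ and $y=(-\frac12,-\frac32)$. Hence $a(\nu)=2$, $S^\nu=\{3\}$ and $\mu(S^\nu)=(4,1,1)$. So $\tf_0T=\pm1111/2/3$.

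For $T=112/2$ we have $\nu=(2,0)$ and $y=(\frac12,-\frac52)$. Hence $a(\nu)=1$, $S^\nu=\{1\}$ and $\mu(S^\nu)=(2,0,0)$. So $\tf_0T=0$ and $\te_0T=\pm22$.
\end{ex}

\begin{ex}\label{ex:fail}
Let us show that the power of $q$ in \eqref{eq:f0} cannot be omitted. Applying $f_1^2$ to $x_0^2=0$ and using Lemma \ref{lem:rank2}, we get $x_1^2=(1-q^2)x_0x_2$. Hence $f_1\cdot(x_0x_1)=x_0x_2$, and in $K(0)\cong\K$ we have
\[
 \tf_1f_0\tf_1f_01=x_0x_2,\qquad f_0\tf_1^2f_01=\frac1{[2]}\,x_0x_2 .
\]
Suppose that a weight-graded lattice $L$ with $L_0=A_01$ is stable under $\te_1$, $\tf_1$, $f_0$ and an operator $d$ of weight $\alpha_0$ with $df_0+f_0d=1$. Then $u=\tf_1^2f_01$ lies in $L\setminus qL$, while $f_0u\in qL$ by the above formulas. But $du=0$ for weight reasons, so $u=df_0u\in qL$. This is a contradiction.
\end{ex}

\section{Weak crystal bases of finite-dimensional modules}\label{sec:weak}

\subsection{Definition}
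Let $M$ be a finite-dimensional weight module over $\U$. It is a $U$-module by Proposition \ref{prop:even}.

\begin{df}\label{df:weak}
A \emph{weak crystal base} of $M$ is a crystal base $(L,B)$ of the $U$-module $M$ with the following property. The set $B$ lifts to homogeneous vectors $m_b\in L$ $(b\in B)$ such that, for each $b$, either $f_0m_b=0$ or $f_0m_b\in\Bbbk^\times m_{b'}$ for some $b'\in B$, and the partial map $b\mapsto b'$ is injective. We put $\tf_0b=0$ in the first case, and $\tf_0b=b'$ in the second.
\end{df}

By Theorems \ref{thm:K} and \ref{thm:main}, the crystal base of $K(\la)$ is a weak crystal base with the same graph, after a choice of signs.

\begin{lem}
The operator $\tf_0$ on $B$ does not depend on the lift.
\end{lem}

\begin{proof}
Write $f_0m_b=c_bm_{b'}$, and let $v(b)$ be the order of $c_b$ at $q=0$, with $v(b)=\infty$ if $f_0m_b=0$. Let $\hat m_b$, $\hat v(b)$ and $b''$ be the data of another lift. If $v(b)$ is finite, then the coefficient of $m_{b'}$ in $f_0\hat m_b$ has order $v(b)$. Hence $\hat v(b)\le v(b)$, and equality holds by symmetry. In the finite case, the class of $q^{-v(b)}f_0\hat m_b$ in $L/qL$ is a multiple of $b''$ and has a non-zero coefficient at $b'$. So $b'=b''$.
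\end{proof}

\subsection{Existence}

\begin{thm}\label{thm:weak}
Every finite-dimensional weight module $M$ has a weak crystal base. If $M$ is a highest weight module, then it has one in which every element is obtained from the highest weight element by applying the $\tf_i$ $(i\in I)$.
\end{thm}

\begin{proof}
Write $M=V_1\oplus\dots\oplus V_r$, where $V_s\cong V(\mu^{(s)})$ has a definite parity. We number the summands so that $\mu^{(t)}>\mu^{(s)}$ in the dominance order of $\gl_n$ implies $t<s$. Let $(L_s,B_s)$ be a crystal base of $V_s$.

The space $H$ of $U'$-highest weight vectors in $M$ is stable under $f_0$, and it has a basis $\{\,w_{s,\nu}\,|\,\nu\prec\mu^{(s)}\,\}$. A non-zero homogeneous vector of $H$ involves only one $\nu$. We call the largest $s$ which it involves its leading index.

We first construct homogeneous vectors
\[
 m_{s,\nu}\in w_{s,\nu}+\sum_{t<s}\Bbbk\,w_{t,\nu}
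\]
on which $f_0$ is monomial. This is the normal form of a filtered complex (cf.~\cite{Bar}). Proceeding in increasing order of $s$, subtract from $w_{s,\nu}$ multiples of the earlier $m_{t,\nu}$ until its image under $f_0$ is zero or has a leading index which has not yet occurred for this $\nu$. The non-zero images are then linearly independent, so the kernel of $f_0$ on $H$ is spanned by the vectors $m_{s,\nu}$ which $f_0$ kills. If $f_0m_{s,\nu}$ has leading index $t$, then $f_0^2=0$ implies $f_0m_{t,\nu}=0$. We replace $m_{t,\nu}$ by the appropriate multiple of $f_0m_{s,\nu}$. This completes the construction.

For $C\gg0$, put $L=\bigoplus_sq^{-Cs}L_s$ and $B=\bigsqcup_sq^{-Cs}B_s$. Then
\[
 q^{-Cs}m_{s,\nu}\equiv q^{-Cs}w_{s,\nu}\pmod{qL}.
\]
For each element of the $U'$-crystal with highest weight $\nu$, choose a monomial in the $\tf_i$ $(i\ge2)$ which produces it from the highest weight element, and apply this monomial to all $q^{-Cs}m_{s,\nu}$. Since these monomials commute with $f_0$, we obtain a lift of $B$ as in Definition \ref{df:weak}.

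Now let $M$ be a highest weight module with highest weight $\la$, and let $\mu=\mu^{(s)}\ne\la$. Since $\U^-$ generates $M$ from $M_\la$, we have
\[
 M_\mu\subset f_0M+\sum_{i\in\Ie}f_iM_{\mu+\alpha_i},
\]
and the last sum lies in $\bigoplus_{t<s}V_t$. The projection onto $H$ along $\sum_{i\ge2}f_iM$ commutes with $f_0$ and preserves each $V_t$. So $f_0H$ contains a homogeneous vector of weight $\mu$ with leading index $s$. By construction, the highest weight element of $q^{-Cs}B_s$ is then in the image of $\tf_0$. The second assertion follows by induction on the weight.
\end{proof}

\subsection{Tensor product rule}

\begin{thm}\label{thm:tensor}
Let $(L_k,B_k)$ be a weak crystal base of $M_k$ for $k=1,2$. For $C\gg0$, the lattice
\[
 L=\bigoplus_{\mu\in P}q^{-C|\mu|}(L_1)_\mu\ot L_2,
\]
together with the correspondingly rescaled basis $B_1\ot B_2$, is a weak crystal base of the $\U$-module $M_1\ot M_2$. The operators $\tf_i$ $(i\in\Ie)$ act by \eqref{eq:rule}, and
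\[
 \tf_0(b_1\ot b_2)=\begin{cases}b_1\ot\tf_0b_2&\text{if $b_2$ lies on a $0$-arrow},\\ \tf_0b_1\ot b_2&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:even}(3), the subspaces $F_d=\bigoplus_{|\mu|\ge d}(M_1)_\mu\ot M_2$ are $U$-submodules, and $U$ acts on the associated graded space through $\Delta_U$. By complete reducibility, there is a linear automorphism $g$ which carries the action through $\Delta_U$ to the action through $\Delta$, and which satisfies $(g-1)F_d\subset F_{d+1}$. For $C\gg0$ we have $(g-1)L\subset qL$. So the assertions for $i\in\Ie$ follow from \cite[Theorem 1]{Kas91}.

Take lifts $m_{b_1}$ and $m_{b_2}$ as in Definition \ref{df:weak}, with $m_{b_1}$ rescaled by $q^{-C|\wt b_1|}$. Then
\[
 f_0(m_{b_1}\ot m_{b_2})=q^{2C}c\,m_{\tf_0b_1}\ot m_{b_2}+c'\,m_{b_1}\ot m_{\tf_0b_2},
\]
where $m_0=0$, and the scalars $c,c'\ne0$ do not depend on $C$. If both terms are non-zero, we replace the lift of $b_1\ot\tf_0b_2$ by $(c')^{-1}f_0(m_{b_1}\ot m_{b_2})$. This is again a lift for $C\gg0$, and $f_0$ kills it. On all other lifts, $f_0$ is already monomial. This gives the formula for $\tf_0$.
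\end{proof}

\begin{rem}
The graph in Theorem \ref{thm:weak} is constructed from a choice of decomposition of $M$, and we do not claim that it is independent of this choice. Nor do we claim that the connected components in Theorem \ref{thm:tensor} correspond to direct summands. It would be interesting to know whether every irreducible module has a weak crystal base for which $\frac12F_{\bar n}$ acts on a lift with coefficients $0,\pm1$, as it does on $K(0)$.
\end{rem}

\appendix

\section{Clebsch--Gordan coefficients at $q=0$}\label{sec:CG}

The following estimate can be read off from the known Wigner coefficients of $U_q(\gl_n)$; see \cite{DJM} for their behavior at $q=0$. We include a proof in our conventions, using the method of characteristic identities (cf.~\cite{GLB}). Let $V=V(\de_1)$, with weight basis $v_1,\dots,v_n$.

\begin{lem}\label{lem:CG}
Let $\mu,\mu+\de_i\in P^+$, and let $\pi:V\ot V(\mu)\to V(\mu+\de_i)$ be a non-zero $U$-linear map. There is $r\in\Bbbk^\times$ such that, for all $\nu$ with $\nu\prec\mu$ and $\nu\prec\mu+\de_i$,
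\[
 \pi(v_1\ot w_{\mu,\nu})=c\,w_{\mu+\de_i,\nu},\qquad c\sim r\,q^{\sum_{l>i}(\nu_{l-1}-\mu_l)} .
\]
\end{lem}

\begin{proof}
We normalize $\pi$ so that it sends a highest weight vector lifting a crystal element to the highest weight vector of $V(\mu+\de_i)$, and we prove the claim with $r=1$. The vector $u=v_1\ot w_{\mu,\nu}$ is a $U'$-highest weight vector of type $\nu$, so $\pi(u)=c\,w_{\mu+\de_i,\nu}$ for some $c$.

Equip the modules with their polarizations. Any lift of a crystal element has square length in $1+qA_0$ \cite{Kas91}. Hence
\[
 c^2\sim\frac{(P_iu,u)}{(u,u)},
\]
where $P_i$ is the orthogonal projection of $V\ot V(\mu)$ onto its summand of type $\mu+\de_i$.

Let $R$ be the $R$-matrix on $V\ot V(\mu)$. It is the product of the diagonal operator $q^{(\wt|\wt)}$ and a sum $\sum_\beta\Theta_\beta$, where $\Theta_\beta$ lowers the weight of the first factor by $\beta$ and raises that of the second by $\beta$. Put
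\[
 a_k=\mu_k+1-k,\qquad b_l=\nu_l-l .
\]
The operator $Z=R_{21}R$ is $U$-linear, and it acts on the summand of type $\mu+\de_k$ by $q^{2a_k}$ \cite{Dr}.

Let $V'$ be the span of $v_2,\dots,v_n$. If $\beta$ involves $\alpha_1$, then $\Theta_\beta$ kills $V'\ot V(\mu)$, and the corresponding term of $R_{21}$ maps this subspace into $v_1\ot V(\mu)$. So the compression $Z'$ of $Z$ to $V'\ot V(\mu)$ is the analogous operator for $U'$.

Let $H$ be the space of $U'$-highest weight vectors of type $\nu$ in $V\ot V(\mu)$. It is the orthogonal sum of $\Bbbk u$ and $H'=H\cap(V'\ot V(\mu))$. By the Pieri and branching rules, the eigenvalues of $Z$ on $H$ are $q^{2a_1}$ and the $q^{2a_{l+1}}$ with $\nu_l>\mu_{l+1}$. Those of $Z'$ on $H'$ are the $q^{2b_l}$ with $\nu_l>\mu_{l+1}$. All of them are simple. Since $b_l=a_{l+1}$ when $\nu_l=\mu_{l+1}$, Cramer's rule gives
\[
 \frac{((X-Z)^{-1}u,u)}{(u,u)}=\frac{\det(X-Z'|_{H'})}{\det(X-Z|_H)}=\frac{\prod_{l=1}^{n-1}(X-q^{2b_l})}{\prod_{k=1}^{n}(X-q^{2a_k})} .
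\]
Taking the residue at $X=q^{2a_i}$, we obtain
\[
 c^2\sim\frac{\prod_l(q^{2a_i}-q^{2b_l})}{\prod_{k\ne i}(q^{2a_i}-q^{2a_k})} .
\]
We have $a_1>b_1\ge a_2>b_2\ge\dots\ge a_n$, and $b_{i-1}>a_i$ if $i>1$, because $\nu\prec\mu+\de_i$. As $q^{2a}-q^{2b}\sim q^{2\min(a,b)}$ for $a\ne b$, it follows that $c^2\sim q^{2h}$, where
\[
 h=\sum_{l>i}(b_{l-1}-a_l)=\sum_{l>i}(\nu_{l-1}-\mu_l).
\]
Thus $cq^{-h}$ is a unit of $A_0$, and its value at $q=0$ is a rational number with square $\pm1$. Hence $c\sim q^h$.
\end{proof}

\end{document}
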